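\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{sublem}[subsubsection]{Lemma}
\newtheorem{subcor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{subrem}[subsubsection]{Remark}
\newtheorem{subexs}[subsubsection]{Examples}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\PHI}{\mathrm{PHI}}
\newcommand{\SA}{\mathrm{SA}}
\DeclareMathOperator{\Spec}{Spec}

\title{On the Noetherian rings in which\\ non-vanishing is positive-existential}
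\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Noetherian rings whose set of nonzero elements is
positive-existential. Among domains, the only exceptions are the excellent Henselian
local rings of positive dimension. In general, the answer is read off from the
connected components of the space of non-maximal prime ideals. The main step, which
uses an identity between theta functions, is that the complement of any ideal of any
Noetherian ring is existential.

As an application, we determine all Noetherian pairs with the strong approximation
property, which answers a question of Moret-Bailly.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous d\'eterminons tous les anneaux noeth\'eriens o\`u la non-nullit\'e est une
condition existentielle positive, ainsi que tous les couples noeth\'eriens ayant la
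propri\'et\'e d'approximation forte. Le point central est que le compl\'ementaire d'un
id\'eal d'un anneau noeth\'erien est toujours existentiel.
\end{abstract}

\noindent\textsl{AMS classification:} 11U09, 13B40, 13E05, 13F40, 13J15.

\section{Introduction}

\subsection{Existential sets and condition (C).}
Rings are commutative with unit. A subset of $A^n$ is \emph{positive-existential} if
it is a finite, possibly empty, union of projections of solution sets of finite
systems of polynomial equations with coefficients in the ring $A$. Allowing
inequations in these systems gives the \emph{existential} sets. The two classes
coincide exactly when $A$ has the following property, studied by Moret-Bailly in
\cite{MB}:
\[
A\setminus\{0\}\ \text{ is positive-existential.}\leqno{\mathrm{(C)}}
\]

The main theorem of \cite{MB} says that a Noetherian domain satisfies (C) if it is not
Henselian local, while an excellent Henselian local ring of positive dimension does
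not. Localizations of Noetherian Jacobson rings are also shown there to satisfy (C).
These are the results recorded in the recent account of Bhatt and Poonen
\cite[Theorem 5.1]{BP}, and we know of no later improvement.

Two cases remained open. The first is that of non-excellent Henselian local domains,
treated in \cite[4.3]{MB} only in dimension one. The second is that of rings with zero
divisors. For these, the sufficient conditions of \cite[\S5]{MB} require in particular
that the quotient by each minimal prime satisfy (C), and we shall see that this is not
necessary.

\subsection{Artin components.}\label{SsecArtin}
Let $A$ be Noetherian. For an ideal $I$, we write $V(I)$ for the set of primes
containing $I$, and $D(I)$ for its complement in $\Spec A$. Let $X^\circ\subset\Spec A$
be the subspace of \emph{non-maximal} primes. It is the union of the finitely many
irreducible closed subsets $V(\fq)\cap X^\circ$, where $\fq\in X^\circ$ is a minimal
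prime. Its connected components are therefore the classes of the equivalence relation
on $X^\circ$ generated by inclusion.

We call a connected component $W$ of $X^\circ$ an \emph{Artin component} of $A$ if
\begin{center}
$A/\fp$ is an excellent Henselian local ring for every $\fp\in W$.
\end{center}
It is enough to check this for the minimal primes in $W$, since the property passes to
nonzero quotients. We denote by $U(A)$ the union of the Artin components.

\begin{subexs}\label{Exs}
(1) A Noetherian domain has an Artin component if and only if it is an excellent
Henselian local ring and is not a field.

(2) Let $k$ be a field and $A_1=k[[x]][z]/(xz)$. The quotients by the minimal primes
$(z)$ and $(x)$ are $k[[x]]$ and $k[z]$. The only prime containing both is maximal, so
$\{(z)\}$ is an Artin component.

(3) Let $A_2=k[[x,y]][z]/(xz)$. Both minimal primes lie in the non-maximal prime
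$(x,z)$, so $X^\circ$ is connected. As $A_2/(x)=k[[y]][z]$ is not local, there is no
Artin component.
\end{subexs}

\subsection{Results.}
In the following statements, $A$ is an arbitrary Noetherian ring.

\subsubsection{Condition (C).}
Our main result (Theorem \ref{ThMain}) is this:
\begin{center}
\emph{$A$ satisfies \textup{(C)} if and only if it has no Artin component.}
\end{center}
In particular, a Noetherian domain fails (C) if and only if it is an excellent
Henselian local ring other than a field. The ring $A_1$ above fails (C). The ring
$A_2$ satisfies (C), although its quotient $k[[x,y]]$ by a minimal prime does not.

\subsubsection{Complements of ideals.}
More generally, for any ideal $I$ of $A$:
\begin{itemize}
\item $A\setminus I$ is existential (\ref{ThExist});
\item $A\setminus I$ is positive-existential if and only if
$V(I)\cap U(A)=\emptyset$ (\ref{ThMain}).
\end{itemize}

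\subsubsection{Approximation properties.}
For any ideal $\fr$ of $A$ (Theorem \ref{ThPairs}; see \ref{SsecAppr} for the
definitions):
\begin{itemize}
\item $(A,\fr)$ satisfies the infinitesimal Hasse principle if and only if
$D(\fr)\subset U(A)$;
\item $(A,\fr)$ has the strong approximation property if and only if $D(\fr)$ is a
union of Artin components.
\end{itemize}
The first statement shows that the obstruction to (C) found in \cite[4.1]{MB} is the
only one. The second settles the question raised in \cite[4.2.2]{MB}.

\subsection{Remarks on the methods.}
We study the primes $\fp$ for which $A\setminus\fp$ is positive-existential, and show
that within $X^\circ$ this property passes both to smaller and to larger primes.

The passage to smaller primes (\ref{PropDown}) is a relative form of \cite[3.4]{MB}
and rests on the same quadratic polynomial. Moret-Bailly traces that idea back to
Shlapentokh. For domains, we then extend the one-dimensional argument of
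\cite[4.3]{MB} by Noetherian induction, using the theorems of Popescu \cite{Pop} and
Rotthaus \cite{Rot}.

The passage to larger primes (\ref{CorUp}) is the principal new point. It requires a
single existential formula that holds for infinitely many powers of a given element
$y\notin\fp$ and for no element of $\fp$. We use a twisted Hesse cubic. Its twisting
parameter $t$ must have valuation divisible by $3$ at $\fp$ if there is a point, and
theta functions provide a point whenever $t$ divides a power of $y$. Controlling
valuations by anisotropic forms is a familiar device, going back to J.~Robinson
\cite{Rob}, and the theta parametrization of the Hesse cubic (\ref{LemHesse}) is
classical. We are not aware of an earlier use of that parametrization for this purpose.

Our counterexamples to strong approximation are modelled on Spivakovsky's \cite{Spi}.
Connectedness of the space of non-maximal primes also occurs, for a different
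definability problem, in \cite{AKNS}.

\section{Generalities and background}

From now on, $A$ denotes a Noetherian ring.

\subsection{Relative definability.}\label{SsecRel}
Every ideal of $A$ is finitely generated, hence positive-existential. The complement of
a maximal ideal $\fm$ is also positive-existential, since $g\notin\fm$ means that
$gh-1\in\fm$ for some $h$.

Given $E\subset A$, we say that a set $Z$ is \emph{positive-existential over $E$} if it
is defined by a positive-existential formula in which conditions ``$P\in E$'', with $P$
a polynomial, may also occur. This relation is transitive. If $E$ is existential
(resp.\ positive-existential), then so is $Z$.

A formula over a quotient $A/I$ can be read in $A$: lift the constants, and replace
$P=0$ by $P\in I$ and $P\ne0$ by $P\in A\setminus I$. Thus, if $\pi:A\to A/I$ is the
projection and $Z\subset A/I$:
\begin{itemize}
\item if $Z$ is positive-existential, so is $\pi^{-1}(Z)$;
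\item if $Z$ is positive-existential over $E$, then $\pi^{-1}(Z)$ is
positive-existential over $\pi^{-1}(E)$;
\item if $Z$ is existential, then $\pi^{-1}(Z)$ is positive-existential over
$A\setminus I$.
\end{itemize}

The next argument is taken from the proof of \cite[5.3]{MB}.

\begin{sublem}\label{LemFilt}
Let $I$ be an ideal of $A$. If $A\setminus\fp$ is existential (resp.\
positive-existential) for all $\fp\in V(I)$, then so is $A\setminus I$.
\end{sublem}

\begin{proof}
By \cite[Theorem 6.4]{Mat} there are ideals $A=I_0\supset\dots\supset I_l=I$ with
$I_j/I_{j+1}\cong A/\fp_j$, where $\fp_j\in V(I)$. Let $\alpha_j\in I_j$ generate this
quotient. Then $A\setminus I$ is the union of the sets
$I_j\setminus I_{j+1}=(A\setminus\fp_j)\,\alpha_j+I_{j+1}$.
\end{proof}

\subsection{Approximation properties.}\label{SsecAppr}
A \emph{system} means a finite system of polynomial equations over $A$. For an ideal
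$\fr$, the \emph{infinitesimal Hasse principle} and the \emph{strong approximation
property} are the following conditions.
\begin{description}
\item[$\PHI(A,\fr)$:] a system that is solvable modulo every power of $\fr$ is solvable
in $A$.
\item[$\SA(A,\fr)$:] for every system and every $k$, there is $k'\ge k$ such that each
solution modulo $\fr^{k'}$ is congruent modulo $\fr^k$ to a solution in $A$.
\end{description}
Both depend only on the $\fr$-adic topology, and the second implies the first.

\subsection{Results of Moret-Bailly.}\label{SsecMB}
We shall use the following statements from \cite{MB}.
\begin{enumerate}
\item A Noetherian domain that is not Henselian local satisfies (C) \cite[3.1]{MB}.
\item Let $A$ be a domain and $\fp$ a nonzero non-maximal prime. There are
$a\in A\setminus\fp$ and $b\in\fp$ such that $X^2+aX+b$ is irreducible over the
fraction field of $A$ \cite[3.3]{MB}.
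\item If $\PHI(A,\fr)$ holds, every positive-existential subset of $A$ is
$\fr$-adically closed \cite[4.1.1]{MB}.
\item A Noetherian semi-local ring whose integral quotients are local is a product of
local rings \cite[2.2.1]{MB}. A Noetherian local ring is Henselian if and only if every
finite algebra over it that is a domain is local \cite[2.2.2]{MB}.
\item If $A$ is a domain and $S$ is a multiplicative subset containing a non-unit, then
$S^{-1}A$ satisfies (C) \cite[3.6.1]{MB}.
\end{enumerate}

We also need the known description of the local rings with approximation.

\begin{thm}\label{ThAppr}
For a Noetherian local ring $(A,\fm)$ with completion $\widehat A$, the following are
equivalent:
\begin{enumerate}
\item $A$ is excellent and Henselian;
\item $A$ is Henselian and its formal fibres are geometrically regular;
\item every system solvable in $\widehat A$ is solvable in $A$;
\item $\SA(A,\fm)$ holds;
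\item $\PHI(A,\fm)$ holds.
\end{enumerate}
\end{thm}

Here (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v)$\Rightarrow$(iii) follow from the
definitions. The implication (ii)$\Rightarrow$(iii) is due to Popescu \cite{Pop} (see
also \cite{Swan}), (iii)$\Rightarrow$(iv) to Pfister and Popescu \cite{PP} (see also
\cite{DL}), and (iii)$\Rightarrow$(i) to Rotthaus \cite{Rot}.

\begin{subcor}\label{CorAppr}
Let $B$ be a Noetherian ring all of whose integral quotients are excellent Henselian
local rings. Let $\fb$ be an ideal such that $V(\fb)$ is the set of maximal ideals of
$B$. Then $\SA(B,\fb)$ holds.
\end{subcor}

\begin{proof}
Each minimal prime lies in only one maximal ideal. So $B$ is semi-local, and is a
finite product of local rings by \ref{SsecMB}(iv). Working factor by factor, we may
assume that $B$ is local, and then that $\fb$ is its maximal ideal. A finite
$B$-algebra that is a domain is finite over an integral quotient of $B$, hence local.
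Thus $B$ is Henselian. The formal fibre of $B$ at a prime $\fp$ is the generic formal
fibre of $B/\fp$, so it is geometrically regular. Now apply \ref{ThAppr}.
\end{proof}

\section{Noetherian domains}

The aim of this section is the following result.

\begin{thm}\label{ThDomain}
A Noetherian domain that is not an excellent Henselian local ring satisfies
\textup{(C)}.
\end{thm}

\begin{lem}\label{LemForm}
Let $A$ be a Noetherian domain and $\fp$ a non-maximal prime of height one. There is a
quadratic form $G\in A[X,Y]$ such that:
\begin{enumerate}
\item the only zero of $G$ in $A^2$ is $(0,0)$;
\item for every nonzero ideal $\fa$, there are $u\in A$ and $w\in A\setminus\fp$ with
$G(u,w)\in\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a,b$ as in \ref{SsecMB}(ii) and put $G=X^2+aXY+bY^2$. This gives (i). For (ii),
we may replace $\fa$ by $\fa\fp$ and so assume $\fa\subset\fp$. Then $A_\fp/\fa A_\fp$
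is an Artinian local ring, and $0$ is a simple root of $G(X,1)$ in its residue field.
By Hensel's lemma there are $u_0\in A$ and $w_0\in A\setminus\fp$ with
$G(u_0/w_0,1)\in\fa A_\fp$. Hence $c\,G(u_0,w_0)\in\fa$ for some $c\in A\setminus\fp$,
and we take $(u,w)=(cu_0,cw_0)$.
\end{proof}

\begin{prop}\label{PropDown}
Let $\fq\subset\fp$ be primes of a Noetherian ring $A$, with $\fp$ not maximal. Then
$A\setminus\fq$ is positive-existential over $A\setminus\fp$.
\end{prop}

\begin{proof}
Join $\fq$ to $\fp$ by a saturated chain of primes. By transitivity and passage to a
quotient (\ref{SsecRel}), we may assume that $A$ is a domain, $\fq=0$, and $\fp$ has
height one. With $G$ as in \ref{LemForm}, we have for $g\in A$
\[
g\neq0\iff(\exists u,w,h)\ \bigl(w\in A\setminus\fp\ \wedge\ G(u,w)=gh\bigr).
\]
Indeed, $\Leftarrow$ follows from \ref{LemForm}(i), and $\Rightarrow$ is
\ref{LemForm}(ii) for $\fa=gA$.
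\end{proof}

\subsection{Proof of Theorem \ref{ThDomain}.}
Let $A$ be such a domain. Among the primes $\fp$ for which $A/\fp$ is not an excellent
Henselian local ring, choose one that is maximal for inclusion. It is not a maximal
ideal, because fields are excellent and Henselian. If $A/\fp$ satisfies (C), then
$A\setminus\fp$ is positive-existential, and $A$ satisfies (C) by \ref{PropDown}. We
may therefore replace $A$ by $A/\fp$. Now the quotient of $A$ by each nonzero prime is
an excellent Henselian local ring.

If $A$ is not local, we conclude by \ref{SsecMB}(i). Suppose it is local, with maximal
ideal $\fm$. By \ref{ThAppr}, some system $F_1=\dots=F_s=0$ is solvable modulo every
power of $\fm$ but not in $A$. For nonzero $g\in\fm$, the ring $A/gA$ with its maximal
ideal satisfies the hypotheses of \ref{CorAppr}, so the system is solvable in $A/gA$.
This is trivially true as well when $g$ is a unit, and it is false for $g=0$. Hence
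\[
g\ne0\iff(\exists\,\underline x,h_1,\dots,h_s)\ \bigwedge_{j=1}^s
F_j(\underline x)=gh_j,
\]
and $A$ satisfies (C).\qed

\section{Complements of ideals}

\begin{thm}\label{ThExist}
In a Noetherian ring, the complement of every ideal is existential.
\end{thm}

We begin with two identities that do not involve the given ring. In
$\Lambda=\ZZ[t,t^{-1}][[q]]$, put
\[
\theta_r=\sum_{k\in\ZZ}q^{3k^2+2rk}\,t^k\qquad(r=-1,0,1).
\]
Jacobi's triple product identity \cite[Theorem 2.8]{And} gives
\begin{equation}\label{EqJacobi}
\theta_r=\prod_{j\ge1}(1-q^{6j})(1+q^{6j-3+2r}\,t)(1+q^{6j-3-2r}\,t^{-1}).
\end{equation}
The first identity is the classical cubic relation between theta functions of level
three. We prove it because we need it with integer coefficients.

\begin{lem}\label{LemHesse}
There is $\nu\in\ZZ[[q]]$ such that
\[
q\,\theta_{-1}^3+t\,\theta_0^3+q\,t^2\,\theta_1^3=\nu\,t\,\theta_{-1}\theta_0\theta_1 .
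\]
\end{lem}

\begin{proof}
Embed $\Lambda$ in $\ZZ[z,z^{-1}][[Q]]$ by $q=Q^3$, $t=z^3$. Then
\[
\sum_{i\equiv r\ (\mathrm{mod}\ 3)}Q^{i^2}z^i=Q^{r^2}z^r\theta_r .
\]
For $m\in\ZZ^3$, write $s(m)=m_1+m_2+m_3$ and $|m|^2=m_1^2+m_2^2+m_3^2$. Consider
\[
M_1=\{m: m_1\equiv m_2\equiv m_3\bmod3\},\qquad M_2=\{m: m\equiv(-1,0,1)\bmod 3\},
\]
and put $\Sigma_i=\sum_{m\in M_i}Q^{|m|^2}z^{s(m)}$. We have
\[
\Sigma_1=q\,t^{-1}\theta_{-1}^3+\theta_0^3+q\,t\,\theta_1^3,\qquad
\Sigma_2=Q^2\,\theta_{-1}\theta_0\theta_1 .
\]
The map $\sigma(m)=(m_3+1,m_1+1,m_2+1)$ is a permutation of each $M_i$. On $M_i$ the
function $s$ is divisible by $3$, and $\sigma$ increases it by $3$. So each element of
$M_i$ is uniquely of the form $\sigma^k(m)$ with $k\in\ZZ$, $m\in M_i$ and $s(m)=0$.
For such $m$ we have $|\sigma^k(m)|^2=|m|^2+3k^2$. Therefore
\[
\Sigma_i=c_i\sum_{k\in\ZZ}q^{k^2}t^k,\qquad\text{where}\quad
c_i=\sum_{m\in M_i,\ s(m)=0}Q^{|m|^2}.
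\]
On $M_1$, $|m|^2$ is divisible by $3$, so $c_1\in\ZZ[[q]]$. On $M_2$ it is congruent to
$2$ modulo $3$, and equals $2$ only at $(-1,0,1)$. So $c_2=Q^2u$ with
$u\in1+q\ZZ[[q]]$. Take $\nu=c_1/u$.
\end{proof}

We now turn this into an identity between polynomials, so that it can be used in rings
that are not complete.

\begin{lem}\label{LemPoly}
Let $n\ge1$ and $R=\ZZ[q,t,t']/(tt'-q^n)$. There are $a,b,c,d\in R$ and
$e_0,e_1,e_2\in1+qR$ such that
\[
q\,e_0\,a^3+e_1\,t\,b^3+q\,e_2\,t^2c^3=d\,t\,abc,
\]
and such that $a$ is a product of elements $t+q^i$ with $i\ge1$.
\end{lem}

\begin{proof}
The ring $R$ is a free $\ZZ[q]$-module with basis $1$, $t^k$, $(t')^k$ ($k\ge1$). Its
$q$-adic completion $\widehat R$ consists of the series in this basis whose
coefficients lie in $\ZZ[[q]]$ and tend to $0$. Hence $t'\mapsto q^nt^{-1}$ identifies
$\widehat R$ with a subring of $\Lambda$.

Put $P_r=\prod_{j=1}^n(t+q^{6j-3-2r})\in R$. By \eqref{EqJacobi}, we have
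$t^n\theta_r=\varepsilon_rP_r$, where
\[
\varepsilon_r=\prod_{j\ge1}(1-q^{6j})(1+q^{6j-3+2r}\,t)\ \prod_{j>n}(1+q^{6j-3-2r-n}\,t').
\]
The exponents of $q$ here are positive and tend to infinity, so
$\varepsilon_r\in1+q\widehat R$. Let $(a,b,c)=(P_{-1},P_0,P_1)$. Multiplying the
identity of \ref{LemHesse} by $t^{3n}$ gives, in $\widehat R$,
\[
q\,\varepsilon_{-1}^3a^3+\varepsilon_0^3\,t\,b^3+q\,\varepsilon_1^3\,t^2c^3
=\nu\,\varepsilon_{-1}\varepsilon_0\varepsilon_1\,t\,abc .
\]
So if we set
\[
\Phi=qa^3+tb^3+qt^2c^3\in R,\qquad \fa=(q^2a^3,\ qtb^3,\ q^2t^2c^3,\ tabc)\subset R,
\]
then $\Phi\in\fa\widehat R$. It follows that $\Phi\in\fa+q^kR$ for all $k$. By Krull's
intersection theorem \cite[Theorem 8.9]{Mat}, applied to $R/\fa$, there is $e\in1+qR$
with $e\Phi\in\fa$. Write
\[
e\Phi=h_0\,q^2a^3+h_1\,qtb^3+h_2\,q^2t^2c^3+d\,tabc
\]
with $h_i,d\in R$, and take $e_i=e-qh_i$.
\end{proof}

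\begin{prop}\label{PropPowers}
Let $A$ be a Noetherian domain, $\fp$ a nonzero prime, $\fm$ a maximal ideal containing
$\fp$, and $y\in\fm\setminus\fp$. There is an existential set $E\subset A$ that is
disjoint from $\fp$ and contains $y^k$ for every odd $k\ge1$.
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $A$. As $A_\fp$ is a Noetherian local domain and not a
field, it is dominated by a discrete valuation ring $\mathcal O$ with fraction field
$K$ \cite[7.1.7]{EGA}. Let $v$ be the normalized valuation on the completion
$\widehat{\mathcal O}$. It is positive on $\fp$ and zero on $A\setminus\fp$. Every
element of $K$ is a quotient of two elements of $\fp$, so we can fix a nonzero
$x\in\fp$ with $v(x)$ not divisible by $3$. Put $\ell=2v(x)+1$. Note that $1+yA$ is
disjoint from $\fm$, and hence from $\fp$.

For $f\in A$, let
\[
B_f=A[T]/(T^2-xT+f^\ell),
\]
and let $t$ be the class of $T$. This is a free $A$-module with basis $1,t$. It has an
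$A$-algebra involution $\xi\mapsto\bar\xi$ with $\bar t=x-t$, and a multiplicative norm
$N(\xi)=\xi\bar\xi\in A$. Define $E$ to be the set of $f\in A$ for which there are
$a,b,c,d\in B_f$ and $e_0,e_1,e_2\in1+yB_f$ with
\begin{equation}\label{EqCubic}
y\,e_0\,a^3+e_1\,t\,b^3+y\,e_2\,t^2c^3=d\,t\,abc\qquad\text{and}\qquad N(a)\neq0 .
\end{equation}
Write $e_i=1+yh_i$ and expand in the basis $1,t$. Then \eqref{EqCubic} becomes two
polynomial equations and one inequation over $A$, in $f$ and the coordinates of
$a,b,c,d,h_0,h_1,h_2$. Thus $E$ is existential.

\smallskip
\emph{The odd powers of $y$ lie in $E$.} Let $f=y^k$ with $k$ odd, so that $n=k\ell$ is
odd. Since $t\bar t=y^n$, the ring $R$ of \ref{LemPoly} maps to $B_f$ by
$(q,t,t')\mapsto(y,t,\bar t\,)$. This gives a solution of the equation in
\eqref{EqCubic} in which $a$ is a product of elements $t+y^i$. Now
\[
N(t+y^i)=y^n+xy^i+y^{2i}\equiv y^{\min(n,2i)}\bigl(1+y^{|n-2i|}\bigr)\pmod\fp .
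\]
As $n\ne2i$, this element is not in $\fp$. So $N(a)\ne0$, and $f\in E$.

\smallskip
\emph{No element of $\fp$ lies in $E$.} Suppose that $f\in\fp$ and that \eqref{EqCubic}
has a solution. We have $v(f^\ell/x^2)>0$. By Hensel's lemma, $Z^2-Z+f^\ell/x^2$ has a
root $\zeta\in\widehat{\mathcal O}$ with residue $1$. So there is an $A$-homomorphism
$B_f\to\widehat{\mathcal O}$ sending $t$ to $x\zeta$. For $\xi\in B_f$, write $v(\xi)$
for the valuation of its image. Then $v(t)=v(x)$ and $v(y)=0$.

Every element of $B_f$ divides its norm. Since $N(e_i)\in1+yA$, we get $v(e_i)=0$.
Since $N(a)\ne0$, we get $v(a)<\infty$. The three terms on the left of \eqref{EqCubic}
therefore have valuations
\[
\alpha=3v(a),\qquad\beta=v(x)+3v(b),\qquad\gamma=2v(x)+3v(c).
\]
The first is finite, and those that are finite are distinct modulo $3$. Their minimum
$\mu$ is thus finite and attained only once, so the left side has valuation $\mu$. But
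the right side has valuation at least
\[
v(x)+v(a)+v(b)+v(c)=\tfrac13(\alpha+\beta+\gamma)>\mu,
\]
which is a contradiction.
\end{proof}

\begin{subcor}\label{CorUp}
Let $\fq\subset\fp$ be primes of a Noetherian ring $A$. Then $A\setminus\fp$ is
positive-existential over $A\setminus\fq$.
\end{subcor}

\begin{proof}
By \ref{SsecRel}, applied to $A/\fq$, it suffices to show that $A\setminus\fp$ is
existential when $A$ is a domain. This is clear if $\fp$ is zero or maximal. Otherwise,
choose a maximal ideal $\fm\supset\fp$, and a prime $\fp'$ that is maximal subject to
$\fp\subset\fp'\subsetneq\fm$. By \ref{PropDown} it is enough to treat $\fp'$. So we
may assume that no prime lies strictly between $\fp$ and $\fm$.

Take $y\in\fm\setminus\fp$, and $E$ as in \ref{PropPowers}. We claim that for $g\in A$,
\[
g\notin\fp\iff(\exists f,s,h)\ \bigl(f\in E\ \wedge\ s\in A\setminus\fm\ \wedge\
sf-gh\in\fp\bigr).
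\]
If the right side holds, then $sf\notin\fp$, so $g\notin\fp$. Conversely, if
$g\notin\fp$, the ring $A_\fm/(\fp+gA)A_\fm$ is Artinian local or zero, and $y$ is
nilpotent in it. Hence $sy^k\in\fp+gA$ for some $s\notin\fm$ and some $k$, which we may
take odd. This proves the claim, and the right side is an existential condition.
\end{proof}

\subsection{Proof of Theorem \ref{ThExist}.}
By \ref{LemFilt}, it suffices to treat a prime $\fp$. Let $\fq\subset\fp$ be a minimal
prime. It is associated to $A$, so it is the annihilator of some $\alpha\in A$. Then
$A\setminus\fq=\{g: g\alpha\ne0\}$ is existential, and so is $A\setminus\fp$ by
\ref{CorUp}.\qed

\section{Arbitrary Noetherian rings}

\begin{thm}\label{ThMain}
Let $A$ be a Noetherian ring and $I$ an ideal. Then $A\setminus I$ is
positive-existential if and only if $V(I)\cap U(A)=\emptyset$. In particular, $A$
satisfies \textup{(C)} if and only if it has no Artin component.
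\end{thm}

\begin{lem}\label{LemOpen}
Let $W$ be an Artin component of $A$.
\begin{enumerate}
\item There is a maximal ideal $\fm_W$ containing every point of $W$. Any prime
containing a point of $W$ belongs to $W\cup\{\fm_W\}$.
\item $W$ is open in $\Spec A$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\fp\in W$ lies in a unique maximal ideal. This ideal is the same for comparable
points of $W$, and hence for all of them. A non-maximal prime comparable with a point
of $W$ belongs to $W$. This proves (i), and shows that $W$ contains every prime
contained in one of its points. The complement of $W$ is therefore the union of
$\{\fm_W\}$ and the sets $V(\fq)$, for the minimal primes $\fq\notin W$. It is closed.
\end{proof}

\begin{prop}\label{PropSA}
If $D(\fr)$ is a union of Artin components of $A$, then $\SA(A,\fr)$ holds.
\end{prop}

\begin{proof}
Take a primary decomposition of the zero ideal. Let $J$ be the intersection of the
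primary components whose radical lies in $D(\fr)$, and $J'$ the intersection of the
others. Then $J\cap J'=0$, and $\fr^k\subset J'$ for all large $k$.

Let $B=A/J$. A prime of $A$ containing $J$ contains a point of $D(\fr)$. So all
integral quotients of $B$ are excellent Henselian local rings. By \ref{LemOpen}(i),
such a prime either lies in $D(\fr)$ or is maximal, and these cases are exclusive. Thus
$V(\fr B)$ is the set of maximal ideals of $B$, and $\SA(B,\fr B)$ holds by
\ref{CorAppr}.

Fix a system $(F_j)$ over $A$. It suffices to treat integers $k$ with
$\fr^k\subset J'$. Let $k'\ge k$ be given by $\SA(B,\fr B)$. If $\underline x$ is a
solution modulo $\fr^{k'}$, there is a tuple
$\underline x'\equiv\underline x\pmod{\fr^k}$ in $A$ with all $F_j(\underline x')\in J$.
The congruence also gives $F_j(\underline x')\in\fr^k\subset J'$. Hence
$F_j(\underline x')=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}.}
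Suppose first that $I\subset\fp$ for some $\fp\in U(A)$. By \ref{LemOpen} we can write
$U(A)=D(\fr)$, and $\PHI(A,\fr)$ holds by \ref{PropSA}. Choose
$\rho\in\fr\setminus\fp$. Its powers lie in $A\setminus I$ and tend $\fr$-adically to
$0\in I$. So $A\setminus I$ is not closed, and it is not positive-existential by
\ref{SsecMB}(iii).

For the converse, let $\mathcal P$ be the set of primes with positive-existential
complement. It contains the maximal ideals. Let $W$ be a connected component of
$X^\circ$ that is not an Artin component. For some $\fp\in W$, the ring $A/\fp$ is not
an excellent Henselian local ring. It satisfies (C) by \ref{ThDomain}, so
$\fp\in\mathcal P$. By \ref{PropDown} and \ref{CorUp}, if one of two comparable points
of $X^\circ$ belongs to $\mathcal P$, then so does the other. Hence
$W\subset\mathcal P$. Thus $\mathcal P$ contains every prime outside $U(A)$, and
\ref{LemFilt} completes the proof.\qed

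\subsection{Nilpotents, fractions and regular elements.}
The second assertion below was known for domains \cite[3.6.1]{MB}.

\begin{subcor}
Let $A$ be a Noetherian ring.
\begin{enumerate}
\item $A$ satisfies \textup{(C)} if and only if $A_{\mathrm{red}}$ does.
\item If $A$ satisfies \textup{(C)}, so does every ring of fractions $S^{-1}A$.
\end{enumerate}
\end{subcor}

\begin{proof}
The rings $A$ and $A_{\mathrm{red}}$ have the same Artin components, which gives (i).
For (ii), suppose that $S^{-1}A$ has an Artin component $W$, and view $W$ in $\Spec A$.
For $\fp\in W$, the domain $S^{-1}(A/\fp)$ fails (C). By \ref{SsecMB}(v), it equals
$A/\fp$. Hence every non-maximal prime of $A$ comparable with $\fp$ defines a
non-maximal prime of $S^{-1}A$, and so lies in $W$. Thus $W$ is an Artin component of
$A$.
\end{proof}

We can also decide the condition called $\mathrm{(C^{reg})}$ in \cite[5.1]{MB}.

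\begin{subcor}
The set $A^{\mathrm{reg}}$ of non-zero-divisors of a Noetherian ring $A$ is
positive-existential if and only if $\fm_W$ is associated to $A$ for every Artin
component $W$.
\end{subcor}

\begin{proof}
The set $A^{\mathrm{reg}}$ is the intersection of the sets $A\setminus\fp$, for $\fp$
maximal among the associated primes. If every $\fm_W$ is associated, no such $\fp$ lies
in the open set $U(A)$. Then $V(\fp)\cap U(A)=\emptyset$, and \ref{ThMain} applies.

Suppose that $\fm_W$ is not associated, and write $W=D(\fr)$. Divide the associated
primes into those in $W$ and the others. The first class is nonempty, as $W$ contains a
minimal prime. By \ref{LemOpen}(i), no prime of the second class contains one of the
first. By prime avoidance, there is $g\in A$ lying in every prime of the first class
and in none of the second. There is also $\rho\in\fr$ lying in no prime of the first
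class; it lies in every prime of the second. The elements $g+\rho^k$ ($k\ge1$) belong
to $A^{\mathrm{reg}}$ and tend $\fr$-adically to the zero divisor $g$. We conclude by
\ref{PropSA} and \ref{SsecMB}(iii).
\end{proof}

\section{Application to approximation properties}

\begin{thm}\label{ThPairs}
Let $A$ be a Noetherian ring and $\fr$ an ideal.
\begin{enumerate}
\item $\PHI(A,\fr)$ holds if and only if $D(\fr)\subset U(A)$.
\item $\SA(A,\fr)$ holds if and only if $D(\fr)$ is a union of Artin components.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Write $U(A)=D(\fr_0)$ with $\fr_0$ a radical ideal. Then $\PHI(A,\fr_0)$ holds by
\ref{PropSA}. If $D(\fr)\subset U(A)$, then $\fr\subset\fr_0$, and $\PHI(A,\fr)$
follows. Conversely, assume $\PHI(A,\fr)$ and let $\fp\in D(\fr)$. The powers of an
element of $\fr\setminus\fp$ show that $A\setminus\fp$ is not $\fr$-adically closed. So
it is not positive-existential. By \ref{ThMain}, $V(\fp)$ meets the open set $U(A)$,
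whence $\fp\in U(A)$.

(ii) One direction is \ref{PropSA}. Assume $\SA(A,\fr)$, so that $D(\fr)\subset U(A)$
by (i). Suppose that some Artin component meets both $D(\fr)$ and $V(\fr)$. It then
contains primes $\fq\subset\fp$ with $\fr\not\subset\fq$ and $\fr\subset\fp$. After
refining this inclusion to a saturated chain, we may assume that $\fp/\fq$ has height
one. Apply \ref{LemForm} to $A/\fq$ and $\fp/\fq$, and lift the resulting form to
$G\in A[X,Y]$. With $\fq=(g_1,\dots,g_s)$, consider the equation
\[
G(X,Y)=g_1Z_1+\dots+g_sZ_s .
\]
For every $k$, the image of $\fr^k$ in $A/\fq$ is nonzero. So by \ref{LemForm}(ii) the
equation has a solution modulo $\fr^k$ with $Y\notin\fp$. By \ref{LemForm}(i), every
solution in $A$ has $Y\in\fq\subset\fp$. As $\fr\subset\fp$, none of these approximate
solutions is congruent modulo $\fr$ to an exact one. This contradicts $\SA(A,\fr)$.
\end{proof}

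Together with \ref{ThMain}, part (i) gives the converse of \cite[4.1]{MB}.

\begin{subcor}
A Noetherian ring $A$ fails \textup{(C)} if and only if $\PHI(A,\fr)$ holds for some
ideal $\fr$ that is not nilpotent.\qed
\end{subcor}

\begin{subrem}
Spivakovsky \cite{Spi} showed that strong approximation can fail for Henselian pairs,
answering a question of Popescu. The counterexample $(\mathbb Q[[x_1,x_2]],(x_2))$ is
recorded in \cite[\S3]{Rond}. Moret-Bailly \cite[4.2.2]{MB} asked what happens when
$(A,\fm)$ is an excellent Henselian local ring and $\fr\neq\fm$.

For such a ring, every connected component of $\Spec A\setminus\{\fm\}$ is an Artin
component. So for $\fr\subset\fm$, the property $\SA(A,\fr)$ holds if and only if
$D(\fr)$ is closed in $\Spec A\setminus\{\fm\}$. If $A$ is a domain, this means that
$\fr$ is zero or $\fm$-primary. With zero divisors there are further cases, such as
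$A=k[[x,y]]/(xy)$ and $\fr=(x)$.
\end{subrem}

\end{document}
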